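\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\nr}{\mathsf{n}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\saw}[1]{(\!(#1)\!)}

\newtheorem{Theorem}{Theorem}
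\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Note}{Note}

\begin{document}
\title{Balanced sections and K-theoretic limits\\ of elliptic stable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a polarized symplectic variety with a torus action. We compute the limit $q\to0$ of its elliptic stable envelope under arbitrary real shifts $a\to aq^{w}$, $z\to zq^{s}$ of the equivariant and K\"ahler parameters. The limit is the K-theoretic stable envelope of the fixed locus $X^w$ of $e^{2\pi i w}$, multiplied by an explicit ordered product of wall R-matrices of the loci $X^{w'}$. The fixed points need not be isolated. When they are, we also prove the conjecture of Kononov and Smirnov that the fixed point components of elliptic stable envelopes are balanced.
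\end{abstract}

\section{Introduction}

\subsection{}
Elliptic stable envelopes were introduced by Aganagic and Okounkov \cite{AO}. They refine the cohomological stable envelopes of \cite{MO} and the K-theoretic ones of \cite{O1,OS}. They depend on equivariant parameters $a$, K\"ahler parameters $z$, the weight $\hbar$ of the symplectic form and the modulus $q$ of an elliptic curve. Many of their applications, such as the construction of quantum difference equations in \cite{KS2,S}, use the limit $q\to0$ after a substitution
\begin{equation}\label{subst}
a\to aq^{w},\qquad z\to zq^{s}.
\end{equation}

For $w=0$ and generic $s$ the limit is the K-theoretic stable envelope with slope $s$, see \cite{AO}. Kononov and Smirnov \cite{KS1} treated rational $w$ and $s=0$ for varieties with finitely many fixed points. They showed that a second limit $z\to0$ gives the K-theoretic stable envelope, with a small slope, of the subvariety $X^w$ fixed by $e^{2\pi i w}$. Their theorem is conditional on \cite[Conjecture 1]{KS1}, which says that the fixed point components of stable envelopes are \emph{balanced} sums of products of theta functions with separated poles. They checked this for hypertoric and quiver varieties.

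Okounkov \cite[Section 4]{O2} then proved that stable envelopes are compatible with the degeneration to a nodal curve. His argument needs neither the conjecture nor isolated fixed points, and for generic $s$ it gives the stable envelopes of the fixed subvarieties. When $s$ lies on a wall, the limit depends on $z$. For $w=0$ and isolated fixed points, Kononov and Smirnov \cite{KS2} factored it into a K-theoretic stable envelope and a function of $z$. They identified the second factor assuming that $X$ has a 3d mirror. See also \cite{Ko,S}.

\subsection{}
In this paper we prove the conjecture, and we compute the limit for all $(w,s)$ in terms of $X$ alone.

Theorem \ref{thmbal} proves the conjecture, with integer coefficients. Each fixed point component, divided by the Euler class of the polarization, is a finite sum of products of factors $\vartheta(\hbar^k)^{\pm1}$ and
$$
\frac{\vartheta(xy)}{\vartheta(x)\vartheta(y)},\qquad x \text{ a monomial in } a,\hbar,\quad y \text{ a monomial in } z,\hbar .
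$$

Theorem \ref{thmlim} is our main result. It holds for every real $w$ and $s$, for arbitrary fixed loci, and with $z$ kept finite. Schematically,
\begin{equation}\label{scheme}
\Stab^{Ell}_X(aq^w,zq^s)\ \xrightarrow{\ q\to0\ }\ \Stab^{Kth}_{X^w}\cdot\overrightarrow{\prod_{\delta>0}}\ U^{-\delta}R_{w+\delta\sigma,\,s}\,U^{\delta}.
\end{equation}
Here $\sigma$ is a cocharacter in the chamber and $U$ is an explicit diagonal matrix of monomials in $z$ and $\hbar$. The matrix $R_{w',s}$ is the wall R-matrix of $X^{w'}$ at the slope $s$. The product can be summed in closed form. For generic $s$ it equals $1$, which is the case due to Okounkov. Letting $z\to0$ recovers the main theorem of \cite{KS1} without its hypotheses (Corollary \ref{corz}). Section \ref{exsec} contains examples.

Throughout, $\hbar$ is not shifted, and stable envelopes are recorded by their restrictions to the fixed locus of the full torus.

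\subsection{}
Both theorems come from one recursive residue formula, Proposition \ref{propres}. To obtain it we integrate the stable envelope over resolutions of the \emph{repelling} sets. This determines the principal parts of each matrix element from the previous ones.

Resolutions of Schubert varieties were used in a related way by Rim\'anyi and Weber \cite{RW}. Lemma \ref{lemeuc} is the classical reduction of Dedekind sums by reciprocity and the Euclidean algorithm; for elliptic reciprocity laws see \cite{Eg,Ded}. The equation satisfied by the product in (\ref{scheme}) has the form of the ABRR equation \cite{ABRR} and of the wall Knizhnik--Zamolodchikov equation of \cite{OS}. The product itself is an analogue, in the variable $w$, of the slope factorization of R-matrices in \cite{OS}.

\section{Elliptic stable envelopes}

\subsection{}
Let $X$ be a smooth quasi-projective symplectic variety with an action of a torus $\bT$ that scales the symplectic form non-trivially. Let $P\in K_\bT(X)$ be a polarization, so that $TX=P+\hbar P^\vee$ with $\hbar\ne1$. Let $\bA\subset\ker\hbar$ be any subtorus. We fix a chamber $\fC\subset\Lie_\R\bA$ and a generic integral cocharacter $\sigma\in\fC$; in particular $X^\sigma=X^\bA$. We assume that the sets
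$$
X_\pm=\{x\in X:\ \lim_{t^{\pm1}\to0}\sigma(t)x\ \text{exists}\}
$$
are closed. This is the standing assumption under which stable envelopes are constructed in \cite{O2}, for the chambers $\pm\fC$. It holds whenever $X$ is equivariantly projective over an affine variety.

The letters $F,F',F''$ denote components of $X^\bA$. Let $N^-_F$ be the repelling part of the normal bundle. Splitting $P|_F$ by the sign of the $\sigma$-weights, we write
\begin{equation}\label{split}
P|_F=P_{F,<0}+P_{F,0}+\ind_F,\qquad N_F^-=P_{F,<0}+\hbar\,\ind_F^\vee,\qquad \varsigma_F=(-1)^{\rk\ind_F}.
\end{equation}
We denote by $\ind_F\cdot w$ the value of the weight of $\det\ind_F$ on $w\in\Lie_\R\bA$.

Fix equivariant line bundles $\cL_1,\dots,\cL_r$ whose span contains an ample class $\theta$, for example a basis of $\mathrm{Pic}(X)$. The K\"ahler torus is $\bK=(\C^\times)^r$, with coordinates $z_i$. For $s\in\R^r$ put $\cL^s=\prod\cL_i^{s_i}$, and let $\chi_F(w,s)$ be the value on $w$ of the weight of $\cL^s|_F$.

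We say that a $\sigma$-orbit goes from its limit at $t=0$ to its limit at $t=\infty$. Let $F<F'$ be the transitive closure of the relation ``a non-constant orbit goes from $F'$ to $F$''. Computing the degree of $\theta$ on orbit closures gives
\begin{equation}\label{ample}
F<F'\quad\Longrightarrow\quad \chi_F(\sigma,\theta)<\chi_{F'}(\sigma,\theta).
\end{equation}
A block matrix is \emph{unitriangular} if its diagonal blocks are $1$ and its other blocks $(F,F')$ vanish unless $F<F'$.

\subsection{}
Let $0<q<1$ and $E=\C^\times/q^\Z$. We use the theta function and the Kronecker function
$$
\vartheta(x)=(x^{1/2}-x^{-1/2})\prod_{i\ge1}(1-xq^i)(1-q^i/x),\qquad \phi(x,y)=\frac{\vartheta(xy)}{\vartheta(x)\vartheta(y)} .
$$
They satisfy $\vartheta(1/x)=-\vartheta(x)$ and $\phi(qx,y)=y^{-1}\phi(x,y)$. All functions are regarded as functions of the logarithms of the parameters, so real powers make sense.

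The \emph{degree} of a product $\prod\vartheta(x_j)^{n_j}$ is the quadratic form $\frac12\sum n_j\log^2x_j$. It determines the quasiperiods, and any function with these quasiperiods is said to have this degree. For example, $\phi(x,y)$ has degree $\log x\log y$.

On a $\bT$-fixed locus, a K-theory class $V$ has Chern roots $xe^c$, where $x$ is a character and $c$ is nilpotent. We put
$$
\Theta(V)=\prod\vartheta(xe^c)^{\pm1},\qquad \Lambda(V)=\prod(1-x^{-1}e^{-c})^{\pm1}.
$$
Let $\Theta^\circ(V)$ and $\Lambda^\circ(V)$ be the same products with each factor having $x=1$ divided by $c$. These classes are invertible.

For a function $\Phi$ of the parameters, $\Phi\at t$ denotes the result of the substitution $a\to a\sigma(t)$.

\subsection{}
Let $\cU(\cL,z)$ be the Poincar\'e bundle, which has the quasiperiods of $\phi(\cL,z)$. Consider the line bundles
$$
\cS=\Theta(P)\otimes\bigotimes_i\cU(\cL_i,z_i),\qquad \cS_F=\cS|_F\otimes\Theta(-N^-_F)
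$$
on $\Ell_\bT(X)\times E^r$ and $\Ell_\bT(F)\times E^r$. The elliptic stable envelope exists and is unique by \cite[Theorem 1]{O2}. It sends local sections $\beta$ of $\cS_{F'}$ to local sections of $\cS$, linearly over functions of the parameters. We use the following properties, with the sign convention of \cite{AO,KS1}.
\begin{itemize}
\item[(E1)] Its poles are pulled back from $\Ell_{\bT/\bA}(pt)\times E^r$.
\item[(E2)] $\Stab(\beta)$ is supported on $X_+$, and it vanishes on $F$ unless $F\le F'$.
\item[(E3)] $\Stab(\beta)|_{F'}=\varsigma_{F'}\Theta(N^-_{F'})\,\beta$.
\end{itemize}

Over a generic point of $\Ell_{\bT/\bA}(pt)$, local sections of $\cS_F$ are holomorphic functions with values in $H^*(F^\bT,\C)$. So we obtain a meromorphic unitriangular matrix $\tilde T$ with blocks
$$
\tilde T_{F,F'}:H^*(F'^{\,\bT})\to H^*(F^\bT),\qquad \beta\mapsto\varsigma_F\,\Theta(N_F^-)^{-1}\,\Stab(\beta)|_F .
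$$
For isolated fixed points $\tilde T_{\mu,\lambda}=\Stab(\lambda)|_\mu/\Stab(\mu)|_\mu$, which is the transpose of the matrix used in \cite{KS1}.

By (\ref{split}), sections of $\cS_F$ have degree
\begin{equation}\label{QF}
Q_F=\mathrm{ch}_2(P_{F,0})+c_1(\ind_F)\log\hbar-\tfrac12\rk(\ind_F)\log^2\hbar+\sum_ic_1(\cL_i)\log z_i ,
\end{equation}
where the characteristic classes are equivariant. Thus $\tilde T_{F,F'}$ has degree $Q_F-Q_{F'}$, with $Q_F$ acting on the left and $Q_{F'}$ on the right. In particular
\begin{equation}\label{Udef}
\tilde T\at{qt}=U^{-1}\,\tilde T\at t\,U,\qquad U=\mathrm{diag}(U_F),\quad U_F=z^{\chi_F(\sigma,\cdot)}\,\hbar^{\ind_F\cdot\sigma}.
\end{equation}
By (\ref{ample}), $U_F\neq U_{F'}$ if $F<F'$.

Let $\cW$ be the set of non-trivial characters of $\bT$ that are proportional to a weight of the normal bundle of $X^\bA$ at a point of $X^\bT$. A function is \emph{regular along $\cW$} if it has no pole on any divisor $x\in q^\Z$ with $x\in\cW$. For functions that do not involve $q$, we mean the divisors $x=1$. By (E1), all poles of $\tilde T_{F,F'}\at t$ in $t$ come from $\Theta(N_F^-)^{-1}$, so they lie along $\cW$.

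\subsection{}
Fix $F$, and let $Y\subset X\times F$ be the closure of $\{(x,y):\lim_{t\to\infty}\sigma(t)x=y\}$.

\begin{Lemma}\label{lemprop}
The projection $Y\cap(X_+\times F)\to F$ is proper. If $(x,y)\in Y$ and $x\in F'$, then $x=y$ or $F<F'$.
\end{Lemma}

\begin{proof}
Choose an equivariant projective compactification $\bar X$. A \emph{broken orbit} from $x$ to $y$ is a chain that starts with the half-orbit $\{\sigma(t)x:|t|\geq1\}$ and ends at $y$, each orbit beginning where the previous one ends. In $\bar X$, every sequence of broken orbits has a subsequence converging to a broken orbit.

Let $(x,y)\in Y$ with $x\in X_+$. By taking a limit we get a broken orbit from $x$ to $y$ inside the closure of $X_-$ in $\bar X$. Since $X$ is open and invariant, an orbit that meets $X$ or begins in $X$ lies in $X$. If this orbit is in the closure of $X_-$, it lies in $X_-$, so it also ends in $X$. Moving forward from $x$, we see that the whole broken orbit lies in $X_+\cap X_-$. This proves the second claim.

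Now let $(x_n,y_n)\in Y\cap(X_+\times F)$ converge to $(x,y)\in\bar X\times F$. A limit of the broken orbits just found goes from $x$ to $y$ inside the closure of $X_+$. The same argument, moving backward from $y$, shows that $x\in X$. This proves properness.
\end{proof}

\subsection{}\label{secM}
Let $Z\to Y$ be a projective equivariant resolution that is an isomorphism over the smooth locus. Denote its projections by $f:Z\to X$ and $\pi:Z\to F$, and put
$$
T_\pi=TZ-\pi^*TF,\qquad V=T_\pi-\pi^*N_F^-+\pi^*P-f^*P,
$$
$$
\cM_0=\det V^{-1},\qquad \cM_i=\pi^*\cL_i\otimes f^*\cL_i^{-1}\quad(1\le i\le r).
$$
The class $V$ has rank $0$. Near $F\subset Z$ the variety $Z$ is the repelling manifold of $F$. Hence $V|_F=0$, and all $\cM_i|_F$ are trivial.

Write $P$ as a difference of two vector bundles. Then $V$ is an integer combination of finitely many bundles $V'$. Consider the tori $\bT$ and $(\ker x)^0$ for $x\in\cW$. There are finitely many of them, and $\hbar$ is non-trivial on each. We can therefore choose a power $\xi$ of $\hbar$ such that
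\begin{equation}\label{xi}
\text{none of these tori has a trivial weight in $V'\xi$ or $\cM_i\xi$ over its fixed locus in $Z$.}
\end{equation}
Set $z_0=\xi$ and
$$
\Xi=\Theta(V\xi)\prod_{i=0}^r\psi_i,\qquad \psi_i=\frac{\phi(\cM_i\xi,z_i)}{\phi(\xi,z_i)} .
$$
Since $\rk V=0$, the theorem of the cube gives $\Theta(V\xi)\cong\Theta(V)\otimes\cU(\det V,\xi)$. The factor $\psi_i$ is a meromorphic section of $\cU(\cM_i,z_i)$. So $\Xi$ is a meromorphic section of
\begin{equation}\label{Xibundle}
\Theta(V)\otimes\bigotimes_{i\geq1}\cU(\cM_i,z_i)=\Theta(T_\pi)\otimes\pi^*\cS_F\otimes f^*\cS^{-1}.
\end{equation}

Define a block matrix $M$ by
\begin{equation}\label{Mdef}
M_{F,F'}\,\beta=\varsigma_F\varsigma_{F'}\sum_{C}\pi_*\left(\frac{\Xi\cdot f^*\big(\Theta(N^-_{F'})\,\beta\big)}{\Theta^\circ(T_\pi)}\right).
\end{equation}
The sum is over the components $C$ of $Z^\bT$ with $f(C)\subset F'$. The map $\pi_*:H^*(C)\to H^*(F^\bT)$ is the ordinary push-forward, which is defined by Lemma \ref{lemprop}. By (\ref{Xibundle}), $M_{F,F'}$ has degree $Q_F-Q_{F'}$.

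\begin{Proposition}\label{propreg}
The matrix $M$ is unitriangular, and $M\tilde T$ is regular along $\cW$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lemprop}, an off-diagonal block vanishes unless $F<F'$, and only $F^\bT\subset Z$ contributes to $M_{F,F}$. There $\Xi=1$ and $T_\pi=N_F^-$, so $M_{F,F}=1$.

Let $p$ be a generic point of a component of a divisor $x\in q^\Z$, $x\in\cW$. Since $x$ is non-trivial on $\bA$, the image of $p$ in $\Ell_{\bT/\bA}(pt)\times E^r$ is generic. Let $\beta$ be holomorphic near $p$. Then $\Stab(\beta)$ is regular at $p$ by (E1), and $\Xi$ is regular at $p$ by (\ref{xi}). So $\Xi\cdot f^*\Stab(\beta)$ is a regular section of $\Theta(T_\pi)\otimes\pi^*\cS_F$. Its support is proper over $F$ by (E2) and Lemma \ref{lemprop}. Hence its elliptic push-forward is a regular section of $\cS_F$. By the localization formula, this push-forward is $\varsigma_F$ times the $F$-component of $M\tilde T\beta$.
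\end{proof}

\subsection{}
We now obtain the recursion on which the rest of the paper is based.

\begin{Proposition}\label{propres}
Let $F<F''$. Put $u=U_F/U_{F''}$ and $G=\sum_{F<F'\le F''}M_{F,F'}\tilde T_{F',F''}$. Then
\begin{equation}\label{resform}
\tilde T_{F,F''}=\vartheta'(1)\sum_p\ \Res_{t=p}\ G\at t\,\phi(t,u^{-1})\,\frac{dt}{t},
\end{equation}
where $p\in E$ runs over the points with $x\at p\in q^\Z$ for some $x\in\cW$. Only the points with $x$ a weight of $N_F^-$ contribute.
\end{Proposition}

\begin{proof}
By (\ref{Udef}), $\tilde T_{F,F''}\at t\,\phi(t,u^{-1})\,dt/t$ is a meromorphic form on $E$. Its residue at $t=1$ is $\tilde T_{F,F''}/\vartheta'(1)$. Its other poles come from $\Theta(N_F^-)^{-1}$. By Proposition \ref{propreg}, $\tilde T_{F,F''}+G$ is regular at all the points $p$. The residue theorem gives (\ref{resform}).
\end{proof}

\section{Balanced sections}

\subsection{}
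Consider the lattices
$$
\Gamma_0=\chr(\bT/\bA),\qquad\Gamma_a=\chr(\bT),\qquad \Gamma_z=\Gamma_0\oplus\chr(\bK).
$$
In the setting of \cite{KS1} we have $\bA=\ker\hbar$. These are then the monomials in $\hbar$, in $(a,\hbar)$ and in $(z,\hbar)$.

\begin{Definition}
A \emph{balanced monomial} is a finite product of factors $\vartheta(\gamma)^{\pm1}$ and $\phi(x,y)$, with non-trivial $\gamma\in\Gamma_0$, $x\in\Gamma_a$, $y\in\Gamma_z$. We denote by $\cB_Q$ the $\Z$-span of the balanced monomials of degree $Q$.
\end{Definition}

For non-trivial $x\in\Gamma_a\cup\Gamma_z$ and $\gamma\in\Gamma_0$, the ratio
\begin{equation}\label{ratio}
\vartheta(x\gamma)/\vartheta(x)=\phi(x,\gamma)\,\vartheta(\gamma)
\end{equation}
is a balanced monomial.

In a balanced monomial, each theta function in the numerator that involves $a$ is paired with one in the denominator having the same $a$-exponent. The same holds for $z$. No denominator involves both $a$ and $z$. Also $-1=\vartheta(\hbar^{-1})/\vartheta(\hbar)$. So the elements of $\cB_Q$ have all three properties required in \cite[Conjecture 1]{KS1}.

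\subsection{}
The first lemma removes auxiliary variables without introducing derivatives or fractions.

\begin{Lemma}\label{lemspec}
Adjoin variables $\tau=(\tau_1,\dots,\tau_n)$ to all three lattices. Let $\Phi$ be an integer combination of balanced monomials of degree $Q$ for the enlarged lattices. Assume that
\begin{itemize}
\item[(i)] $\Phi$ is holomorphic at $\tau=1$ for generic values of the other variables;
\item[(ii)] if $\vartheta(\tau^m)$ occurs in a denominator, then $m\in\Z^n$ is primitive.
\end{itemize}
Then $\Phi|_{\tau=1}\in\cB_{Q_0}$, where $Q_0=Q|_{\tau=1}$.
\end{Lemma}

\begin{proof}
The denominators have the form $\vartheta(x\tau^m)$ with $x\in\Gamma_a\cup\Gamma_z$. For each of them with $x\ne1$, multiply $\Phi$ by $\vartheta(x\tau^m)/\vartheta(x)$. This does not change the value at $\tau=1$. The result is a section of a line bundle on $E^n$ whose poles can lie only on the divisors $\tau^m=1$. By (ii) each of these is irreducible, and it contains the origin. So by (i) there are no poles.

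Substitute $\tau_i=\tau_0^{\nu_i}$, where $\nu\in\Z^n$ is not orthogonal to any non-zero $m$ that occurs. We obtain a holomorphic function of $\tau_0$ of degree
$$
Q_0+\log b\,\log\tau_0+\tfrac d2\log^2\tau_0,\qquad d\in\Z,\quad b=xy,\quad x\in\Gamma_a,\ y\in\Gamma_z .
$$
Multiplication by $\vartheta(x'\tau_0)/\vartheta(x')$ replaces $(b,d)$ by $(bx',d+1)$. Apply this with $x'=x^{-1}\hbar^k$, $y^{-1}\hbar^k$ and $\hbar^{-2k}$ for a large $k$, and then with several pairs $x'=\hbar^{\pm1}$. We reach $b=1$ and $d\ge1$.

The resulting function $h(\tau_0)$ is holomorphic and has the quasiperiods of $\vartheta(\tau_0)^d$. Its value at $1$ is $\Phi|_{\tau=1}$. By (\ref{ratio}), its value at any sufficiently large power of $\hbar$ is an integer combination of balanced monomials. Take distinct large powers $\gamma_1,\dots,\gamma_d$ of $\hbar$, and put $\gamma=\gamma_1\cdots\gamma_d$. Then
$$
h(\tau_0)=\sum_{i=1}^dh(\gamma_i)\,\frac{\vartheta(\tau_0\gamma/\gamma_i)}{\vartheta(\gamma)}\prod_{j\ne i}\frac{\vartheta(\tau_0/\gamma_j)}{\vartheta(\gamma_i/\gamma_j)} .
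$$
Indeed, the difference of the two sides has the quasiperiods of $\vartheta(\tau_0)^d$ and vanishes at $d$ points whose product is not in $q^\Z$, so it is zero. At $\tau_0=1$, every term on the right lies in $\cB_{Q_0}$.
\end{proof}

\subsection{}
The second lemma evaluates sums of residues over torsion points. Let $k=(k_0,\dots,k_n)$ be a primitive integer vector. Let $x_0,\dots,x_n$ be independent variables, and let $y_0,\dots,y_n$ be subject only to $\sum k_i\log y_i=0$. For $k_j\neq0$ put
$$
S_j(k;x,y)=\frac1{k_j}\sum_{t}y_j^{-m}\prod_{i\ne j}\phi(t^{k_i}x_i,y_i),
$$
where the sum is over $t\in E$ such that $t^{k_j}x_j=q^m$ with $m\in\Z$.

If at least two entries of $k$ are non-zero, then no $y_i$ is identically $1$, and $\prod_i\phi(t^{k_i}x_i,y_i)\,dt/t$ is a meromorphic form on $E$. The sum of its residues at the poles of the $j$-th factor is $S_j/\vartheta'(1)$. Hence in this case
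\begin{equation}\label{recip}
\sum_{j:\,k_j\ne0}S_j(k;x,y)=0 .
\end{equation}

\begin{Lemma}\label{lemeuc}
$S_j$ is an integer combination of products $\prod_{i=1}^n\phi(x'_i,y'_i)$ of degree $\sum_{i=0}^n\log x_i\log y_i$. In each product, the $y_i'$ form a basis of the lattice of monomials in $y$, and the $x'_i$ form a basis of the lattice of monomials in $x$ that are invariant under $x_i\to t^{k_i}x_i$.
\end{Lemma}

\begin{proof}
We use induction on $|k_j|$. For $i\ne j$ write $k_i=c_ik_j+\bar k_i$ with $|\bar k_i|<|k_j|$. Put
$$
\bar x_i=x_ix_j^{-c_i}\quad(i\ne j),\qquad \bar y_j=y_j\prod_{i\ne j}y_i^{c_i},
$$
and leave the other entries of $k,x,y$ unchanged. This change of variables is unimodular. It preserves $\sum\log x_i\log y_i$, the relation among the $y_i$, and the scaling action. If $t^{k_j}x_j=q^m$, then
$$
\phi(t^{k_i}x_i,y_i)=y_i^{-mc_i}\,\phi(t^{\bar k_i}\bar x_i,y_i).
$$
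Therefore $S_j(k;x,y)=S_j(\bar k;\bar x,\bar y)$.

If $\bar k_i=0$ for all $i\ne j$, then $k_j=\pm1$ and $\bar y_j=1$. So $S_j=\pm\prod_{i\ne j}\phi(\bar x_i,\bar y_i)$, as required. Otherwise (\ref{recip}) expresses $S_j(\bar k;\bar x,\bar y)$ through the sums $S_i(\bar k;\bar x,\bar y)$ with $0<|\bar k_i|<|k_j|$.
\end{proof}

\subsection{}
For the rest of this section $X^\bT$ is finite. Then $M$ and $\tilde T$ have scalar entries indexed by the fixed points. We write $Q_\mu$ for the restriction of (\ref{QF}) to $\mu$.

\begin{Lemma}\label{lemMbal}
$M_{\mu,\nu}\in\cB_{Q_\mu-Q_\nu}$.
\end{Lemma}

\begin{proof}
Consider the term of (\ref{Mdef}) given by a component $C$ with $\pi(C)=\mu$ and $f(C)=\nu$. The variety $C$ is smooth and projective. Write $TZ|_C=TC+\sum_{x\ne1}xN_x$. The other summands of $V|_C$, and the bundles $\cM_i|_C$ with $i\ge1$, are constant representations of $\bT$. So the term is a linear combination of Chern numbers of $(C,\{N_x\})$. It therefore depends only on the class of $(C,\{N_x\})$ in the complex bordism group $MU_*(\prod_xBU(\rk N_x))$, and this dependence is additive.

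We use two classical facts \cite{Ad,BP}. The ring $MU_*$ is generated by projective spaces and the Milnor hypersurfaces
$$
\Big\{\sum_{i=0}^{m}u_iv_i=0\Big\}\subset\mathbb P^{m}\times\mathbb P^{n},\qquad m\le n.
$$
The $MU_*$-module $MU_*(\prod BU(n_x))$ is spanned by products of projective spaces, with each bundle a sum of hyperplane bundles. So we may replace $C$ by a product of projective spaces and Milnor hypersurfaces, and the $N_x$ by sums of line bundles.

Such a product carries an action of an auxiliary torus, with coordinates $\tau$, which lifts to the line bundles. For a Milnor hypersurface, $\tau_i$ scales $v_i$ and $\tau_i^{-1}$ scales $u_i$. The fixed points are isolated. The tangent weights have the form $\tau_i/\tau_j$, so they are primitive.

The equivariant version $\Phi(\tau)$ of our integral is regular at $\tau=1$, where it equals the original integral. By localization, $\Phi(\tau)$ is the sum over the fixed points of
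$$
\pm\frac{\Theta(T_\pi\xi)}{\Theta(T_\pi)}\cdot\frac{\Theta(N_\nu^-)}{\Theta(P_\nu\xi)}\cdot\frac{\Theta(P_\mu\xi)}{\Theta(N_\mu^-\xi)}\cdot\prod_{i=0}^r\psi_i .
$$
By (\ref{split}), (\ref{xi}) and (\ref{ratio}), each term is, up to sign, a balanced monomial for the enlarged lattices. The product $\Theta(V\xi)\psi_0$ has degree $\mathrm{ch}_2(V)$ for every $V$ of rank $0$, so each term has degree $Q_\mu-Q_\nu$. The only denominators of the form $\vartheta(\tau^m)$ come from tangent weights of $C$. Lemma \ref{lemspec} finishes the proof.
\end{proof}

\subsection{}
We can now prove Conjecture 1 of \cite{KS1}. As in that paper, trivial weights are omitted from $\Theta(P_\mu)$.

\begin{Theorem}\label{thmbal}
Assume that $X^\bT$ is finite. Then for all $\lambda,\mu\in X^\bT$ the functions $\tilde T_{\mu,\lambda}$ and
$$
\frac{\Stab(\lambda)|_\mu}{\Theta(P_\mu)}
$$
are finite sums of balanced monomials. In particular, they are balanced in $a$, balanced in $z$, and have separated poles.
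\end{Theorem}

\begin{proof}
The two functions differ by the factor $\varsigma_\mu\Theta(N^-_\mu)/\Theta(P_\mu)$. This is a balanced monomial by (\ref{split}) and (\ref{ratio}). So it suffices to prove that $\tilde T_{\mu,\lambda}\in\cB_{Q_\mu-Q_\lambda}$.

Let $\mu\in F$ and $\lambda\in F''$. We use descending induction on $F$; the case $F=F''$ is trivial. By induction and Lemma \ref{lemMbal}, the entry $G_{\mu,\lambda}$ in (\ref{resform}) lies in $\cB_{Q_\mu-Q_\lambda}$. Take one of its monomials. Up to factors $\vartheta(\gamma)^{\pm1}$, which do not depend on $t$, it equals $\prod_{i=1}^n\phi(x_i,y_i)$. Put $k_i=\langle x_i,\sigma\rangle$. Differentiating the degree along $\sigma$ gives $\prod y_i^{k_i}=u$.

Introduce independent variables $\tau_i,\tau_i'$ for $1\le i\le n$, and put
$$
\hat x_i=x_i\tau_i,\qquad\hat y_i=y_i\tau_i',\qquad k_0=1,\qquad \hat x_0=1,\qquad\hat y_0=\prod_{i\geq1}\hat y_i^{-k_i}.
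$$
Consider
$$
\Phi=\sum_{j\geq1,\ x_j\in\cW}S_j(k;\hat x,\hat y).
$$
For generic parameters, the poles in $t$ of the factors with $x_j\in\cW$ are distinct from $t=1$ and from the poles of the other factors. So for $\tau,\tau'$ close to $1$, the function $\Phi$ is $\vartheta'(1)/2\pi i$ times the integral of $\prod_{i=0}^n\phi(t^{k_i}\hat x_i,\hat y_i)\,dt/t$ over fixed small circles around the points $p$. Hence $\Phi$ is holomorphic at $\tau=\tau'=1$. Its value there is the contribution of our monomial to (\ref{resform}).

By Lemma \ref{lemeuc}, $\Phi$ is an integer combination of products $\prod\phi(x_i',y_i')$ of degree $\sum_{i\ge1}\log\hat x_i\log\hat y_i$. Since $k_0=1$, the $x'_i$ form a basis of the monomials in $\hat x_1,\dots,\hat x_n$, and the $y_i'$ form a basis of the monomials in $\hat y_1,\dots,\hat y_n$. So these products are balanced monomials for the enlarged lattices. The exponents of $\tau,\tau'$ in their denominators are primitive. By Lemma \ref{lemspec}, the contribution of our monomial lies in $\cB_{Q_\mu-Q_\lambda}$.
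\end{proof}

\section{Limits with arbitrary shifts}

In this section the fixed loci are arbitrary, and Theorem \ref{thmbal} is not used.

\subsection{}
Let $v=(w,s)\in\Lie_\R\bA\times\R^r$. For a function $\Phi$ of degree $Q$ we define the \emph{normalized shift}
$$
\Phi^{[v]}=\exp\left(\frac{Q(aq^w,zq^s)-Q(a,z)}{\log q}\right)\Phi(aq^w,zq^s).
$$
This operation is multiplicative and is compatible with monomial substitutions. By (\ref{QF}),
\begin{equation}\label{Ddef}
\tilde T^{[w,s]}=D\,\tilde T(aq^w,zq^s)\,D^{-1},\qquad D_F=q^{\chi_F(w,s)}\,z^{\chi_F(w,\cdot)}\,\hbar^{\ind_F\cdot w}\,\cL^s|_F ,
\end{equation}
and the same formula holds for $M$. Both shifted matrices are unchanged under $w\to w+\sigma$.

The function $\phi^{[w,s]}(x,y)=q^{ws}x^sy^w\phi(xq^w,yq^s)$ is $1$-periodic in $w$ and in $s$. Let $\ell_{w,s}$ be its limit as $q\to0$. The product formula for $\vartheta$ gives, for $0<w,s<1$,
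\begin{equation}\label{ell}
\ell_{0,0}=\frac{xy-1}{(x-1)(y-1)},\qquad \ell_{0,s}=\frac{x^s}{x-1},\qquad\ell_{w,0}=\frac{y^w}{y-1},\qquad\ell_{w,s}=0 .
\end{equation}
In the last case $\phi^{[w,s]}=O(q^{ws}+q^{(1-w)(1-s)})$. Inspection of (\ref{ell}) shows that for $k\in\R$ and $\varepsilon>0$
\begin{equation}\label{match}
\lim_{\rho\to0}\ell_{w,s}(\rho^kx,y)=y^{-k\varepsilon}\,\ell_{w+k\varepsilon,s}(x,y),
\end{equation}
provided that $k=0$ or $w+k\delta\notin\Z$ for $0<\delta\le\varepsilon$. The same holds with the pairs $(x,w)$ and $(y,s)$ exchanged.

Put $\saw w=w-\lfloor w\rfloor-\frac12$ for $w\notin\Z$, and $\saw w=0$ for $w\in\Z$. We also need
\begin{equation}\label{ratlim}
\lim_{q\to0}\gamma^w\frac{\vartheta(x\gamma q^w)}{\vartheta(xq^w)}=
\begin{cases}\gamma^{\saw w},&w\notin\Z,\\ \gamma^{1/2}\Lambda(x\gamma)/\Lambda(x),&w\in\Z.\end{cases}
\end{equation}

Call a point of $\bT\times\bK$ \emph{generic} if no non-trivial character equals $1$ on it. Convergence of matrices will always mean uniform convergence near each generic point.

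\subsection{}
Let $X^w$ be the fixed locus of $e^{2\pi iw}\in\bA$. A superscript $w$ on a K-theory class denotes its invariant part. The variety $X^w$ is smooth and symplectic, with polarization $P^w$ and $\bA$-fixed locus $X^\bA$. We call $w$ a \emph{resonance} if $\langle x,w\rangle\in\Z$ for some weight $x$ of the normal bundle of $X^\bA$.

We call a slope $s$ \emph{regular} if $\chi_F(\cdot,s)-\chi_{F'}(\cdot,s)\notin\chr(\bA)$ for all $F<F'$. For regular $s$ there is a unique K-theoretic stable envelope $\Stab^s_{X^w}$, and it is locally constant in $s$; see \cite[Section 9]{O1} and \cite[Section 3]{O2}. In the conventions of \cite{KS1} it has the following properties.
\begin{itemize}
\item[(K1)] It is supported on $X_+\cap X^w$ and is triangular.
\item[(K2)] Its diagonal block at $F$ is multiplication by
$$
\nr_F=(-\hbar^{1/2})^{\rk\ind^w_F}\,\det(\ind_F^w)^{-1}\,\Lambda(N_F^{-,w}).
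$$
\item[(K3)] The $\bA$-weights of its block $(F,F')$ lie in the Newton polytope of $\nr_F$ translated by $\chi_{F'}(\cdot,s)-\chi_F(\cdot,s)$.
\end{itemize}

The Chern character identifies the localized topological K-theory of $X^\bA$ with $H^*(X^\bT)$-valued rational functions. So $\tilde K^s_w=\nr^{-1}\,\Stab^s_{X^w}|_{X^\bA}$ is a unitriangular matrix acting on the same space as $\tilde T$.

For a class $V$, let $\saw{V\cdot w}=\sum\pm\saw{\langle x,w\rangle}$, the sum being over its weights. Define the diagonal matrix
$$
H_w=\mathrm{diag}\big(\hbar^{\saw{\ind_F\cdot w}}\det(P_{F,0})^{1/2}\big).
$$
Now let $s$ be arbitrary. By (\ref{ample}), the slopes $s\pm\varepsilon\theta$ are regular for small $\varepsilon>0$. Put
\begin{equation}\label{Kdef}
\cK^\pm_{w,s}=\cL^sH_w\,\tilde K_w^{s\pm\varepsilon\theta}\,H_w^{-1}\cL^{-s},\qquad R_{w,s}=(\cK^-_{w,s})^{-1}\,\cK^+_{w,s}.
\end{equation}
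Thus $R_{w,s}$ is the wall R-matrix $(\Stab_{X^w}^{s-\varepsilon\theta})^{-1}\Stab_{X^w}^{s+\varepsilon\theta}$ of $X^w$, conjugated by $\cL^sH_w$. It equals $1$ if $s$ is regular or if $w$ is not a resonance.

\begin{Lemma}\label{lemK}
The block $(F,F')$ of $\cK^\pm_{w,s}\at t$ is $t^{(\chi_F-\chi_{F'})(\sigma,s)}$ times a rational function of $t$. Its poles in $\C^\times$ lie along $\cW$. It is bounded as $t\to0$ and as $t\to\infty$. Moreover,
$$
\cK^+_{w,s}\at0=1,\qquad\cK^-_{w,s}\at\infty=1.
$$
\end{Lemma}

\begin{proof}
The first two claims are clear from the definition. The extreme coefficients of $\nr_F\at t$ are invertible. So by (K3), an off-diagonal block is $O(|t|^{\pm\varepsilon c})$ at both ends, where $c=(\chi_{F'}-\chi_F)(\sigma,\theta)>0$. This gives the two limits. The exponents of $t$ lie in a coset of $\Z$ that does not depend on $\varepsilon$, so for small $\varepsilon$ it also gives boundedness.
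\end{proof}

\subsection{}
The limit of the auxiliary matrix $M$ is a K-theoretic push-forward.

\begin{Lemma}\label{lemMlim}
The limit $M_{w,s}=\lim_{q\to0}M^{[w,s]}$ exists, and the following hold.
\begin{itemize}
\item[(a)] The matrices $M_{w,s}\,\cK^\pm_{w,s}$ are regular along $\cW$.
\item[(b)] For $\eta\in\R^r$ and small $\varepsilon>0$,
$$
\lim_{\rho\to0}M_{w,s}|_{z\to z\rho^\eta}=\cL^{-\varepsilon\eta}\,M_{w,s+\varepsilon\eta}\,\cL^{\varepsilon\eta}.
$$
\end{itemize}
\end{Lemma}

\begin{proof}
Put
$$
\Omega_F=\frac{\varsigma_F\,\Theta(N_F^-)}{\Theta^\circ(P|_F)}=\frac{\Theta(\hbar^{-1}\ind_F)}{\Theta(\ind_F)\,\Theta^\circ(P_{F,0})}.
$$
By the definition of $V$, the class that multiplies $f^*\beta$ in (\ref{Mdef}), including the sign, is
\begin{equation}\label{integrand}
\frac{\Theta(V\xi)}{\Theta^\circ(V)}\cdot\frac{f^*\Omega_{F'}}{\pi^*\Omega_F}\cdot\prod_{i=0}^r\psi_i .
\end{equation}
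We obtain $M^{[w,s]}$ by applying the normalized shift to this class.

Let $W$ be the component of $Z^w$ that contains $C$. Put $s_0=0$, and let $m_i$ be the value on $w$ of the weight of $\cM_i|_C$. By (\ref{ell}) and (\ref{ratlim}), the normalized shifts of the factors of (\ref{integrand}) have the limits
$$
\frac{\Theta(V\xi)}{\Theta^\circ(V)}\to\xi^{\saw{V\cdot w}+\frac12\rk V^w}\frac{\Lambda(V^w\xi)}{\Lambda^\circ(V^w)},\qquad
\Omega_F\to\frac{H_w^{-1}\,\nr_F}{\Lambda^\circ(P^w|_F)},\qquad
\psi_i\to\frac{\ell_{m_i,s_i}(\cM_i\xi,z_i)}{\ell_{0,s_i}(\xi,z_i)} .
$$
This proves that the limit exists. Only the $\psi_i$ depend on $z$, so (b) follows from (\ref{match}).

The numbers $\saw{V\cdot w}$, $\rk V^w$ and $m_i\bmod\Z$ depend only on the eigenvalues of $e^{2\pi iw}$. So they are the same for all $C\subset W$. By (\ref{ell}), the limit of $\psi_i$ is $\cM_i^{s_i}$ times a rational function of $\cM_i$ whose only possible pole in $\C^\times$ is at $\cM_i\xi=1$. Using
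$$
V^w=(TW-\pi^*TF)-\pi^*N_F^{-,w}+\pi^*P^w-f^*P^w,
$$
we find that the limit of (\ref{integrand}) equals
$$
\frac{b_W}{\Lambda^\circ(TW-\pi^*TF)}\cdot\pi^*\big(\cL^sH_w\,\nr_F^{-1}\Lambda(N_F^{-,w})\big)\cdot f^*\big(\nr_{F'}H_w^{-1}\cL^{-s}\big).
$$
Here $b_W$ is the restriction to $C$ of a single equivariant K-theory class on $W$, with coefficients depending on $z$ and $\hbar$. Its denominators are among the classes $\Lambda(V'^{\,w}\xi)$ and $1-\cM_i\xi$.

By the Lefschetz--Riemann--Roch formula, the $F$-component of $M_{w,s}\cK^\pm_{w,s}\beta$ is therefore
$$
\cL^sH_w\,\nr_F^{-1}\Lambda(N_F^{-,w})\ \sum_W\pi_!\Big(b_W\cdot f^*\Stab^{s\pm\varepsilon\theta}_{X^w}\big(H_w^{-1}\cL^{-s}\beta\big)\Big),
$$
where $\pi_!$ is the K-theoretic push-forward from $W$ to $F$.

The factor in front of the sum is holomorphic and invertible by (K2). Localize at the generic point of a component of a divisor $x=1$, $x\in\cW$. The denominators of $b_W$ become invertible by (\ref{xi}). The map $\pi$ is proper on the support by (K1) and Lemma \ref{lemprop}. So the push-forward is regular there, which proves (a).
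\end{proof}

\subsection{}
Next we pass to the limit in the residue formula.

\begin{Proposition}\label{proplim}
The limit $L_{w,s}=\lim_{q\to0}\tilde T^{[w,s]}$ exists for all $(w,s)$, and the following hold.
\begin{itemize}
\item[(a)] The block $(F,F'')$ of $L_{w,s}\at t$ is $t^{(\chi_F-\chi_{F''})(\sigma,s)}$ times a rational function of $t$. Its poles in $\C^\times$ lie along $\cW$.
\item[(b)] If $w\pm\delta\sigma$ is not a resonance for $0<\delta\le\varepsilon$, then
$$
\lim_{t^{\pm1}\to0}L_{w,s}\at t=U^{\mp\varepsilon}\,L_{w\pm\varepsilon\sigma,\,s}\,U^{\pm\varepsilon}.
$$
\item[(c)] For $\eta\in\R^r$ and small $\varepsilon>0$,
$$
\lim_{\rho\to0}L_{w,s}|_{z\to z\rho^\eta}=\cL^{-\varepsilon\eta}\,L_{w,s+\varepsilon\eta}\,\cL^{\varepsilon\eta}.
$$
\end{itemize}
\end{Proposition}

\begin{proof}
Fix $F''$ and use descending induction on $F$, for all $(w,s)$ at once. By induction and Lemma \ref{lemMlim}, the limits $G_{w,s}=\lim G^{[w,s]}$ exist and satisfy the analogue of (c).

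Make the substitution (\ref{subst}) in (\ref{resform}). The contributing poles are now at $t=pq^\delta$, where $(\delta,p)$ runs over the finite set of pairs in $\R/\Z\times\C^\times$ such that
$$
\langle x,w+\delta\sigma\rangle\in\Z,\qquad x\at p=1
$$
for some weight $x$ of $N_F^-$. For small $q$ these points of $E$ are distinct.

The integrand of (\ref{resform}) has degree $Q_F-Q_{F''}$ as a function of all the variables, including $t$. So we may replace $t$ by $tq^\delta$ and normalize its two factors separately. With $c=(\chi_F-\chi_{F''})(\sigma,s)$ we get
$$
\tilde T^{[w,s]}_{F,F''}=\vartheta'(1)\sum_{(\delta,p)}\Res_{t=p}\ G^{[w+\delta\sigma,s]}\at t\ \phi^{[\delta,-c]}(t,u^{-1})\,\frac{dt}t .
$$

The poles in $t$ of the integrand of (\ref{resform}) lie on finitely many divisors of the form $x\at t\in q^\Z$ or $t\in q^\Z$. After the shift, and for small $q$, these meet a given compact set only at points that do not depend on $q$. So each residue is an integral over a small circle that does not depend on $q$. We can choose the circle to consist of generic points, so the integrand converges uniformly on it. Since $\vartheta'(1)\to1$, the limit exists. Substituting $a\to a\sigma(\rho)$ and replacing $t$ by $t/\rho$, we can write it as
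\begin{equation}\label{Lform}
(L_{w,s})_{F,F''}\at\rho=\sum_{(\delta,p)}\Res_{t=p}\ G_{w+\delta\sigma,s}\at t\ \ell_{\delta,-c}(t/\rho,u^{-1})\,\frac{dt}t .
\end{equation}

In (\ref{Lform}) only the kernel $\ell$ depends on $\rho$, so (a) follows from (\ref{ell}).

By (\ref{match}), as $\rho^{\pm1}\to0$ the kernel tends to $u^{\mp\varepsilon}\ell_{\delta\mp\varepsilon,-c}(t,u^{-1})$. The formula for $L_{w\pm\varepsilon\sigma,s}$ has the same factors $G$, with the kernels $\ell_{\delta\mp\varepsilon,-c}$. This proves (b).

For (c), set $\rho=1$ in (\ref{Lform}) and put $c'=(\chi_F-\chi_{F''})(\sigma,\eta)$. In the limit considered in (c), the kernel tends to $t^{\varepsilon c'}\ell_{\delta,-c-\varepsilon c'}(t,u^{-1})$ by (\ref{match}). The other factor tends to
$$
t^{-\varepsilon c'}\,\cL^{-\varepsilon\eta}\,G_{w+\delta\sigma,\,s+\varepsilon\eta}\at t\,\cL^{\varepsilon\eta}.
$$
The powers of $t$ cancel, and (c) follows.
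\end{proof}

\subsection{}
We can now state the main theorem. Recall that $U$, $D$, $\cK^+$ and $R$ are defined in (\ref{Udef}), (\ref{Ddef}) and (\ref{Kdef}).

\begin{Theorem}\label{thmlim}
For all $w\in\Lie_\R\bA$ and $s\in\R^r$,
\begin{equation}\label{main}
\lim_{q\to0}\ D\,\tilde T(aq^w,zq^s)\,D^{-1}=\cK^+_{w,s}\,J_{w,s}.
\end{equation}
The matrices $J_{w,s}$ and $R_{w,s}$ do not depend on $a$. The matrix $J_{w,s}$ is the unique unitriangular solution of
\begin{equation}\label{abrr}
J=\Big(\overrightarrow{\prod_{0<\delta\le1}}U^{-\delta}R_{w+\delta\sigma,\,s}\,U^{\delta}\Big)\,U^{-1}JU ,
\end{equation}
where $\delta$ increases from left to right and only finitely many factors differ from $1$. Explicitly, for $F<F''$,
\begin{equation}\label{closed}
(J_{w,s})_{F,F''}=\sum_{F=F_0<\dots<F_m=F''}\ \sum_{d\in(0,1]^m}\ \overrightarrow{\prod_{i=1}^m}\ \frac{u_i^{d_i}}{1-u_i}\,\big(R_{w+(d_1+\dots+d_i)\sigma,\,s}\big)_{F_{i-1},F_i},
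\end{equation}
where $u_i=U_{F''}/U_{F_{i-1}}$. The sum has finitely many non-zero terms. If $s$ is regular, then $J_{w,s}=1$.
\end{Theorem}

\begin{proof}
By Proposition \ref{propreg}, $M^{[w,s]}\tilde T^{[w,s]}$ has no poles on the divisors $x=1$, $x\in\cW$. Apply the maximum principle on small discs in $t$, chosen as in the proof of Proposition \ref{proplim}. It shows that the limit $M_{w,s}L_{w,s}$ is regular along $\cW$.

Put $J^\pm=(\cK^\pm_{w,s})^{-1}L_{w,s}$. Then
$$
J^\pm=(M_{w,s}\cK^\pm_{w,s})^{-1}\,(M_{w,s}L_{w,s}).
$$
The matrix $M_{w,s}\cK^\pm_{w,s}$ is unitriangular, and it is regular along $\cW$ by Lemma \ref{lemMlim}. So its inverse is regular along $\cW$, and hence so is $J^\pm$.

By Lemma \ref{lemK} and Proposition \ref{proplim}, each block of $J^\pm\at t$ is a power of $t$ times a rational function. It has no other poles in $\C^\times$, and it is bounded at $0$ and $\infty$. Hence $J^\pm\at t$ is constant in $t$.

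The matrices $J^\pm$ do not change when $\sigma$ is replaced by another generic cocharacter in a narrow cone around it. Such cocharacters span $\Lie\,\bA$, so $J^\pm$ does not depend on $a$. Neither does $R_{w,s}=J^-(J^+)^{-1}$. This proves (\ref{main}) with $J_{w,s}=J^+$. By Lemma \ref{lemK},
\begin{equation}\label{ends}
L_{w,s}\at0=J^+=J_{w,s},\qquad L_{w,s}\at\infty=J^-=R_{w,s}\,J_{w,s}.
\end{equation}

Let $\delta>0$ be such that the open segment from $w$ to $w'=w+\delta\sigma$ contains no resonance. Proposition \ref{proplim}(b) expresses both $L_{w,s}\at0$ and $L_{w',s}\at\infty$ through $L_{w+\delta\sigma/2,s}$. Comparing the two expressions and using (\ref{ends}), we get
$$
J_{w,s}=U^{-\delta}\,R_{w',s}\,J_{w',s}\,U^{\delta}.
$$
The segment from $w$ to $w+\sigma$ contains finitely many resonances. Iterating along it and using $J_{w+\sigma,s}=J_{w,s}$ gives (\ref{abrr}).

The block $(F,F'')$ of (\ref{abrr}) expresses $(1-U_{F''}/U_F)J_{F,F''}$ through the blocks $J_{F',F''}$ with $F<F'$. Since $U_F\ne U_{F''}$, the solution is unique. For regular $s$ all the R-matrices equal $1$, so $J_{w,s}=1$.

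By (\ref{ample}), there is a non-empty open set of $z$ on which $|U_{F'}/U_F|<1$ for all $F<F'$. On this set, iteration of (\ref{abrr}) converges and gives
\begin{equation}\label{infprod}
J_{w,s}=\overrightarrow{\prod_{\delta>0}}\ U^{-\delta}R_{w+\delta\sigma,\,s}\,U^{\delta}.
\end{equation}
Expand this product into blocks. Suppose the off-diagonal blocks of a term are taken at $\delta_i=d_1+\dots+d_i$, with all $d_i>0$. Then the term carries the factor
$$
\prod_i(U_{F_i}/U_{F_{i-1}})^{\delta_i}=\prod_iu_i^{d_i}.
$$
Since $R_{w+\delta\sigma,s}$ is $1$-periodic in $\delta$, the sum over each $d_i$ in a fixed class modulo $\Z$ is a geometric series. Summing these series gives (\ref{closed}) on the open set, and hence everywhere.
\end{proof}

\subsection{}
We now let the K\"ahler parameters degenerate in any direction, ample or not.

\begin{Corollary}\label{corz}
Let $w$ and $s$ be arbitrary. Let $\eta\in\R^r$ be such that $s+\varepsilon\eta$ is regular for small $\varepsilon>0$. Then
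$$
\lim_{\rho\to0}\Big(\lim_{q\to0}D\,\tilde T(aq^w,zq^s)\,D^{-1}\Big)\Big|_{z\to z\rho^\eta}=\cL^sH_w\,\tilde K^{s+\varepsilon\eta}_w\,H_w^{-1}\cL^{-s}.
$$
\end{Corollary}

\begin{proof}
Combine Proposition \ref{proplim}(c) with Theorem \ref{thmlim} for the regular slope $s+\varepsilon\eta$.
\end{proof}

Take $s=0$, $w$ rational and $X^\bA$ finite. After transposition, Corollary \ref{corz} is then \cite[Theorem 2]{KS1}, the matrix form of the main theorem of that paper. The diagonal matrix denoted by $H$ there is $\hbar^{\ind\cdot w}H_w^{-1}$.

\begin{Note}
Suppose that $X$ has a 3d mirror in the sense of \cite{KS2}. By \cite[Theorem 2]{KS2}, the limit with $s=0$ and non-resonant $w$ is the K-theoretic stable envelope of the mirror with slope $w$, up to transposition and diagonal conjugation. So (\ref{closed}) computes these stable envelopes from the R-matrices of the subvarieties of $X$.
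\end{Note}

\section{Applications to quiver varieties}\label{exsec}

\subsection{}
We first check the formulas for $X=T^*\mathbb P^1$, with fixed points $\mu<\lambda$. Take $P_\lambda=a$, $P_\mu=a^{-1}$, $\cL|_\lambda=a$ and $\cL|_\mu=1$. Then $y=U_\lambda/U_\mu=z\hbar$. Formula (\ref{resform}) has a single residue and gives $\tilde T_{\mu,\lambda}=\vartheta(\hbar)\,\phi(a,y^{-1})$. For $w=s=0$ its limit is
$$
(\hbar^{1/2}-\hbar^{-1/2})\left(\frac a{a-1}+\frac y{1-y}\right).
$$
The first summand is the off-diagonal entry of $\cK^+_{0,0}$. Its value $\hbar^{1/2}-\hbar^{-1/2}$ at $a=\infty$ is the off-diagonal entry of $R_{0,0}$. The second summand is this value times $y+y^2+\cdots$, in agreement with (\ref{infprod}).

\subsection{}
Let $X$ be the Hilbert scheme of $n$ points in $\C^2$. Let $\bA=\C^\times$ preserve the symplectic form, and take $\sigma=1$. The tangent weights are $a^{\pm h}$, where $h$ runs over the hook lengths. So the resonances are the fractions with denominator $b\le n$. For such a fraction, $X^w$ is a union of Nakajima varieties of the cyclic quiver with $b$ vertices \cite[Section 4]{KS1}.

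The product in (\ref{abrr}) therefore runs over the Farey fractions of order $n$ in $(w,w+1]$. A fraction with denominator $b$ contributes the wall R-matrix at the slope $s$ for the cyclic quiver with $b$ vertices. These finitely many matrices determine the whole dependence of the limit on $z$.

\subsection{}
Let $X$ be any Nakajima variety, and let $\bA=\C^\times$ act on the framing with weights $0$ and $1$. The components of $X^\bA$ are products of quiver varieties and are usually not points. All normal weights are $a^{\pm1}$ \cite[Section 2.4]{MO}, so the resonances are the integers. For $w=0$, equation (\ref{abrr}) has a single factor:
$$
U\,J_{0,s}\,U^{-1}=R_{0,s}\,J_{0,s}.
$$
This has the form of the wall Knizhnik--Zamolodchikov equation of \cite{OS}. Thus, on a wall, the limit of the elliptic stable envelope is the K-theoretic stable envelope composed with the fusion operator that solves this equation.

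\end{document}
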